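\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\qr}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The least prime with a given primitive root]{The least prime with a given primitive root and Vinogradov's theorem for large bases}
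\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how soon the primes with a given primitive root $a$ appear, assuming the extended Riemann hypothesis. We show that they have the order of magnitude predicted by Artin from $x=(\log|a|)^5$ onwards. The previous bound for the first of them had exponent $19$. We reach the exponent $2+\epsilon$, the limit of the effective Chebotarev theorem, outside boundedly many square classes, and for every base if its sign may be changed. We also prove the local-global principle for sums of three primes with given primitive roots when the bases are as large as $\exp(n^{\delta})$ and the primes lie within $n^{1-\delta}$ of $n/3$. The only obstruction is modulo $840$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How far must one search to find an odd prime having a given integer $a$ as a primitive root? Call $a$ \emph{admissible} if it is neither $-1$ nor a square, and let $p_a$ be the least such prime. When Frei, Koymans and Sofos \cite{FKS} studied sums of three primes with given primitive roots, it was not known that $p_a$ always exists. They therefore worked under a case of the following hypothesis, which we call ERH:
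\begin{quote}
the Dedekind zeta function of every number field satisfies the Riemann hypothesis.
\end{quote}
Proofs of ERH have now been announced, see \cite{ERH1,ERH2}. As these are very recent, we keep it as an assumption in our statements.

With ERH available, the question becomes quantitative. The prime $p_a$ is inert in $\Q(\sqrt a)$, and the bound that ERH is known to give for the least inert prime is $O((\log|a|)^2)$, going back to Ankeny \cite{Ank}. The exponent $2$ is thus the natural target. The best bound for all $a$ so far is $p_a\ll(\log|a|)^{19}$, due to Fan and Pollack \cite{FP}.

Let $N_a(x)$ count the primes $p\leq x$ with primitive root $a$, and let $h_a$ be the largest $h$ such that $a$ is an $h$th power. Artin's constant for $a$ has order of magnitude $\phi(h_a)/h_a$.

\begin{theorem}\label{thm:five}
Assume ERH. There is an absolute constant $x_0$ such that, for all admissible $a$ and all $x\geq\max\{x_0,(\log|a|)^5\}$,
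\[
N_a(x)\asymp\frac{\phi(h_a)}{h_a}\,\frac{x}{\log x},
\]
with absolute implied constants. In particular, $p_a\ll(\log|a|)^5$.
\end{theorem}

For exponents between $2$ and $5$, we show that all failures are confined to boundedly many quadratic fields. By a square class we mean an element of $\Q^*/\Q^{*2}$.

\begin{theorem}\label{thm:two}
Assume ERH. Let $B>2$ and let $x$ be sufficiently large in terms of $B$. Call an admissible integer $a$ \emph{deficient} if $(\log|a|)^B\leq x<p_a$.
\begin{enumerate}
\item The deficient integers lie in fewer than $(B+2)/(B-2)$ square classes.
\item If $B=3$, they lie in at most one square class.
\item For every integer $a$ with $|a|\geq2$ and $(\log|a|)^B\leq x$, one of $a$ and $-a$ is a primitive root modulo an odd prime $p\leq x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sqfree}
Assume ERH and let $\epsilon>0$. As $N\to\infty$, the bound $p_a\leq(\log|a|)^{2+\epsilon}$ holds for all but $O_\epsilon(\log\log\log N)$ of the square-free integers $a$ with $2\leq|a|\leq N$.
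\end{corollary}

Our last theorem returns to the problem of \cite{FKS}, where the bases are fixed and the primes are unrestricted in size.

\begin{theorem}\label{thm:three}
Assume ERH. There are absolute constants $\delta>0$ and $n_0$ with the following property. Let $n\geq n_0$ and let $a_1,a_2,a_3$ be admissible integers with $|a_i|\leq\exp(n^\delta)$. Then the following are equivalent.
\begin{enumerate}
\item We have $n=p_1+p_2+p_3$, where each $p_i$ is a prime with primitive root $a_i$ and $|p_i-n/3|\leq n^{1-\delta}$.
\item We have $n\equiv r_1+r_2+r_3\pmod{840}$, where each $r_i>7$ is a prime with primitive root $a_i$.
\end{enumerate}
\end{theorem}

Taking $a_1=a_2=a_3$ shows in particular that the gaps between primes $p$ with a given primitive root are $O_a(p^{1-\delta})$. We now review the earlier work and describe the ideas behind the proofs.

\subsection{Artin's conjecture for large bases}
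For $p\nmid a$, let $\ind_p(a)$ be the index of $\langle a\rangle$ in $\mathbb{F}_p^*$. Hooley \cite{Hoo} deduced Artin's conjecture from ERH by treating the condition $\ell\mid\ind_p(a)$ in three ranges of the prime $\ell$. Small $\ell$ are handled by the Chebotarev theorem. Large $\ell$ are handled by counting the prime factors of the numbers $a^m-1$. Between them lies a window around $\sqrt x$, in which one uses only that $\ell\mid p-1$.

If $\log|a|=x^{o(1)}$ then few primes $p$ are affected by the window, and Fan and Pollack \cite{FP} showed that Hooley's asymptotic formula persists. If $\log|a|=x^{1/B}$ then the window is
\begin{equation}\label{eq:window}
x^{\frac12-\frac1B}<\ell\leq x^{\frac12+\frac1{2B}},
\end{equation}
and it affects a positive proportion of all primes. Johnston and Naik \cite{JN} used a larger sieve to prove $p_a\leq(\log|a|)^{3.44}$ for all but $O((\log N)^{2.44})$ admissible $a$ with $N\leq|a|\leq2N$. Their exceptional set counts integers and ours counts square classes, so neither result contains the other. For square-free bases, Corollary \ref{cor:sqfree} improves both the exponent and the number of exceptions. (In \cite{FP,JN} the prime $2$ is also allowed as a value of $p_a$.)

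\subsection{Sums of three primes}
The local-global principle of \cite{FKS} comes with an asymptotic formula, and its local conditions are taken to a modulus that depends on the bases. That work was extended to general linear patterns by Frei, K\"onig and Tinkov\'a \cite{FKT}. Vinogradov's theorem with almost equal primes goes back to Haselgrove \cite{Has}. A short interval widens Hooley's window just as a large base does, so Theorem \ref{thm:three} treats the two together.

\subsection{The factor $\sigma(\alpha,\beta)$}
We look for primitive roots among the primes $p$ for which $p-1$ has no prime factor in the window. Restricting the factorisation of $p-1$ is an idea of Gupta and Murty \cite{GM}, developed by Heath-Brown \cite{HB}. We need the exact density of these primes. For $0<\alpha<\beta\leq1$ put
\begin{equation}\label{eq:sigma}
\sigma(\alpha,\beta):=1+\sum_{1\leq j\leq1/\alpha}\frac{(-1)^j}{j!}I_j,\qquad
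I_j:=\int_{\substack{\mathbf t\in[\alpha,\beta]^j\\ t_1+\dots+t_j\leq1}}\frac{dt_1\cdots dt_j}{t_1\cdots t_j}.
\end{equation}
This is the proportion of integers up to $x$ with no prime factor in $(x^\alpha,x^\beta]$. The Poisson--Dirichlet law of OpenAI \cite{OAI} gives the same proportion for the numbers $p-1$. We must also prescribe $p-1$ at the small primes, and for this we use a theorem of Hughes. It builds on \cite{OAI} and on work of L\"u, Wang and Wu. Write $\Lambda_w(n):=\prod_{\ell\leq w}\frac{\ell}{\ell-1}\mathbf 1_{\ell\nmid n}$.

\begin{theorem}[Hughes, a case of {\cite[Theorem 3]{Hug}}]\label{thm:hughes}
There is an absolute constant $C>1$ such that, with $w=(\log x)^C$,
\[
\sum_{p\leq x}f(p-1)\log p=\sum_{2\leq n\leq x}\Lambda_w(n)f(n-1)+O\big(x(\log x)^{-1/4}\big),
\]
uniformly over all multiplicative functions $f$ with $|f|\leq1$.
\end{theorem}

We quote this from a recent preprint. It enters Theorems \ref{thm:five} and \ref{thm:two}, whose constants are ineffective as a result, but not Theorem \ref{thm:three}.

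On the primes so selected, the index is almost always a power of $2$, and only the quadratic character of $a$ can stand in the way. We cannot show that this character, whose conductor may be enormous, is equidistributed on the selected primes. However, a set of density $\sigma$ cannot be almost contained in the kernels of more than $1/\sigma$ nearly orthogonal characters. As in the Landau--Page theorem, this limits the number of exceptions. The trivial character is one of those counted, so there is no exception at all if $\sigma>1/2$. For the window \eqref{eq:window}, this inequality holds at $B=5$.

We do not obtain the exponent $2+\epsilon$ for every base with its sign prescribed, and we do not obtain asymptotic formulae. Inside the window we still use nothing beyond $\ell\mid p-1$.

\subsection{Structure of the paper}
The consequences of ERH that we need are collected in \S\ref{s:uniform}. In \S\ref{s:hooley} we count the primes avoiding the window and prove Theorems \ref{thm:five} and \ref{thm:two} and Corollary \ref{cor:sqfree}. Theorem \ref{thm:three} is proved in \S\ref{s:ternary}, which is independent of \S\ref{s:hooley}.

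\begin{notation}
The letters $p$ and $\ell$ are reserved for primes, and $\e(t):=\exp(2\pi it)$. We write $\Delta_a$ for the discriminant of $\Q(\sqrt a)$ and $\chi_a$ for the Kronecker symbol $\qr{\Delta_a}{\cdot}$. We use the Brun--Titchmarsh inequality, the upper bound sieve and the fundamental lemma in their standard forms \cite{HR}.
\end{notation}

\section{Splitting conditions, uniformly in the base}\label{s:uniform}

We assume ERH from now on. In this section $a$ is any integer with $|a|\geq2$, and all implied constants are absolute.

\subsection{Kummer fields}\label{s:kummer}
We recall some standard facts, for which see \cite{Hoo} and \cite[\S2.1]{FKS}. Let $k$ be square-free. For an odd prime $p\nmid a$, we have $k\mid\ind_p(a)$ if and only if $p$ splits completely in $G_{a,k}:=\Q(\zeta_k,a^{1/k})$.

If $\ell\mid m$ is odd, then $a^{1/\ell}$ has degree $\ell$ over $\Q(\zeta_m)$ unless $\ell\mid h_a$. If $a$ is not a square, then $\sqrt a\in\Q(\zeta_m)$ if and only if $\Delta_a\mid m$. For odd $\ell$, the degree of $G_{a,\ell}$ is therefore
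\[
n_a(\ell):=\begin{cases}\ell(\ell-1),&\text{if }\ell\nmid h_a,\\ \ell-1,&\text{if }\ell\mid h_a,\end{cases}
\]
and $G_{a,\ell}$ is linearly disjoint from $\Q(\zeta_m)$ when $\ell\nmid m$. Finally, for $k\mid m$ the field $K=\Q(\zeta_m,a^{1/k})$ satisfies
\begin{equation}\label{eq:disc}
\log|\mathrm{Disc}(K)|\ll[K:\Q]\log|am|.
\end{equation}

The following is Hooley's bound for the large range.

\begin{lemma}\label{lem:order}
For $M\geq1$, there are $O(M^2\log|a|)$ primes modulo which $a$ has order at most $M$.
\end{lemma}

\begin{proof}
They all divide the non-zero integer $\prod_{m\leq M}(a^m-1)$, whose absolute value is at most $|a|^{2M^2}$.
\end{proof}

\subsection{Consequences of ERH}

\begin{lemma}\label{lem:cheb}
Let $x\geq2$ and $\gcd(b,m)=1$. The sums below are over primes $p\leq x$ with $p\equiv b\pmod m$.
\begin{enumerate}
\item We have $\sum_p1=\li(x)/\phi(m)+O(\sqrt x\log(mx))$.
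\item If $\Delta\nmid m$ is a fundamental discriminant, then $\sum_p\qr\Delta p\ll\sqrt x\log|\Delta mx|$.
\item If $\ell\nmid2m$, then
\[
\sum_{p\nmid a,\ \ell\mid\ind_p(a)}1=\frac{\li(x)}{\phi(m)n_a(\ell)}+O(\sqrt x\log|a\ell mx|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K/\Q$ be Galois. By \cite[Th\'eor\`eme 4]{Ser}, the number of $p\leq x$ whose Frobenius is a given central element of $\Gal(K/\Q)$ is
\[
\frac{\li(x)}{[K:\Q]}+O\Big(\sqrt x\Big(\frac{\log|\mathrm{Disc}(K)|}{[K:\Q]}+\log x\Big)\Big).
\]
Apply this with \eqref{eq:disc} to $\Q(\zeta_m)$, $\Q(\zeta_m,\sqrt\Delta)$ and $\Q(\zeta_m)G_{a,\ell}$. In the second field, $\zeta_m\mapsto\zeta_m^b$ has two extensions, and their main terms cancel. In the third, it has a unique extension that is trivial on $G_{a,\ell}$, and this extension is central.
\end{proof}

The next lemma is a version of \cite[Lemma 2.6]{FKS} that records the dependence on $a$.

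\begin{lemma}\label{lem:twist}
Let $d\mid210$ and let $u:(\Z/m\Z)^*\to\mathbb C$ satisfy $|u|\leq1$. There is a number $\gamma$, independent of $t$, such that for $t\geq2$,
\[
\sum_{\substack{p\leq t,\ p\nmid am\\ d\mid\ind_p(a)}}u(p)\log p=\gamma t+O\big(\sqrt{mt}\,(\log t)\log|amt|\big).
\]
\end{lemma}

\begin{proof}
Expand $u$ in Dirichlet characters. By Cauchy's inequality and Parseval's identity, the absolute values of the coefficients have sum at most $\sqrt m$. It is thus enough to prove the estimate for a character $u=\psi$, without the factor $\sqrt m$.

Let $\psi^*$ be the primitive Hecke character of $G_{a,d}$ inducing $\psi\circ\mathfrak N$. The degree of $G_{a,d}$ is bounded, so the sum equals
\[
\frac1{[G_{a,d}:\Q]}\sum_{\mathfrak N\mathfrak n\leq t}\Lambda(\mathfrak n)\psi^*(\mathfrak n)+O\big((\sqrt t+\log|am|)\log t\big).
\]
The function $L(s,\psi^*)$ is a factor of the zeta function of the abelian extension $G_{a,d}(\zeta_m)$, so it satisfies the Riemann hypothesis. By \eqref{eq:disc}, the logarithm of its conductor is $O(\log|am|)$. The estimate now follows from \cite[Theorem 5.15]{IK}.
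\end{proof}

\section{Bringing shifted primes into Hooley's approach}\label{s:hooley}

\subsection{The sifted set}
Fix $B>2$, an integer $z\geq3$, and real numbers $\alpha,\beta$ with
\begin{equation}\label{eq:ab}
0<\alpha<\frac12-\frac1B,\qquad\frac12+\frac1{2B}<\beta<1.
\end{equation}
Write $\sigma:=\sigma(\alpha,\beta)$. In this section, implied constants and the terms $o(1)$ as $x\to\infty$ may depend on $B,z,\alpha,\beta$. They are uniform in $a$ and in the parameters $b$ and $P$ introduced next.

Let $W:=8\prod_{3\leq\ell\leq z}\ell$. A reduced class $b$ modulo $W$ is \emph{good} if $b\not\equiv1\pmod\ell$ for every odd $\ell\mid W$. For example, $b=-1$ is good. Let $P$ be any product of distinct primes from $(z,\log x]$. For a reduced class $b$, define
\begin{align*}
\cU_b&:=\{p\leq x:p\equiv b\ (\mathrm{mod}\ W),\ \gcd(p-1,P)=1\},\\
\cS_b&:=\{p\in\cU_b:p-1\text{ has no prime factor in }(x^\alpha,x^\beta]\}.
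\end{align*}
Sifting $p-1$ by primes up to $\log x$ follows \cite{FP}. We have $\log P\ll\log x$, and $P$ has $x^{o(1)}$ divisors, so exact inclusion-exclusion is affordable. Put
\[
V:=\frac1{\phi(W)}\prod_{\ell\mid P}\frac{\ell-2}{\ell-1},\qquad U:=V\li(x),
\]
and note that $V\gg1/\log\log x$.

\begin{lemma}\label{lem:good}
If $\Delta\neq1$ is a fundamental discriminant dividing $W$, then there is a good class $b$ on which $\qr\Delta\cdot=-1$.
\end{lemma}

\begin{proof}
If $\Delta<0$, take $b=-1$. If $\Delta>0$, then $\Delta$ has a prime factor $\ell\neq3$. The character is a product of local characters, so it is enough to see that the one at $\ell$ takes both signs on the permitted residues. For $\ell=2$, all odd residues modulo $8$ are permitted. For $\ell\geq5$, both $4$ and every non-residue are permitted.
\end{proof}

\begin{lemma}\label{lem:sifted}
Let $b$ be a reduced class modulo $W$.
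\begin{enumerate}
\item We have $\#\cU_b=(1+o(1))U$.
\item If $\Delta\nmid W$ is a fundamental discriminant with $\log|\Delta|\ll x^{1/B}$, then
\[
\Big|\sum_{p\in\cU_b}\qr\Delta p\Big|\leq\Big(\frac2z+o(1)\Big)U.
\]
\item Suppose that $b$ is good, that $|a|\geq2$ and $\log|a|\leq x^{1/B}$, and that every prime factor of $h_a$ in $(z,\log x]$ divides $P$. Then, for all but at most $(1/z+o(1))U$ of the primes $p\in\cS_b$, we have $p\nmid a$ and $\ind_p(a)$ has no odd prime factor.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we detect $\gcd(p-1,P)=1$ by summing $\mu(d)$ over $d\mid\gcd(p-1,P)$, and apply Lemma \ref{lem:cheb} with $m=dW$. Part (1) is then immediate.

For (2), let $\Delta':=|\Delta|/\gcd(\Delta,W)$. Since $8\mid W$, this is a non-empty product of distinct primes exceeding $z$. The terms with $\Delta'\nmid d$ contribute $O(x^{1/2+1/B+o(1)})=o(U)$ in total. If $\Delta'\mid d$, then $\qr\Delta p$ is constant on the progression, and its value depends only on $b$. Such terms occur only if $\Delta'\mid P$. Up to sign and an error $o(U)$, they then contribute
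\[
\frac{\li(x)}{\phi(W)}\Big|\sum_{\Delta'\mid d\mid P}\frac{\mu(d)}{\phi(d)}\Big|=U\prod_{\ell\mid\Delta'}\frac1{\ell-2}\leq\frac U{z-1}\leq\frac{2U}z.
\]

For (3), discard the $O(x^{1/B})$ primes dividing $a$. Suppose that $p\in\cS_b$ and that an odd prime $\ell$ divides $\ind_p(a)$. Then $\ell\mid p-1$, so $\ell\nmid WP$, and either $\ell\leq x^\alpha$ or $\ell>x^\beta$.

If $\ell>x^\beta$, then $a$ has order less than $x^{1-\beta}$. By Lemma \ref{lem:order} and \eqref{eq:ab}, this happens for $O(x^{2-2\beta+1/B})=o(U)$ primes.

Each $\ell\leq x^\alpha$ with $\ell\nmid WP$ divides $\ind_p(a)$ for $U/n_a(\ell)+O(x^{1/2+1/B+o(1)})$ primes of $\cU_b$. By \eqref{eq:ab}, the errors sum to $o(U)$. The main terms with $\ell\nmid h_a$ sum to at most $U/z$. Those with $\ell\mid h_a$ have $\ell>\log x$. As $h_a\ll\log|a|\leq x$, there are $O(\log x/\log\log x)$ such $\ell$, and they contribute $o(U)$.
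\end{proof}

\subsection{Primes avoiding the window}

\begin{proposition}\label{prop:safe}
For every good class $b$ we have $\#\cS_b=(\sigma+o(1))U$.
\end{proposition}

\begin{proof}
Let $F$ be the indicator function of the positive integers $m\equiv b-1\pmod W$ that are coprime to $P$ and have no prime factor in $(x^\alpha,x^\beta]$. We first express $F$ through multiplicative functions.

As $b$ is good, $g:=\gcd(b-1,W)$ is $2$, $4$ or $8$. Orthogonality writes the congruence condition as a linear combination of the functions $\mathbf 1_{g\mid m}\psi(m/g)$, where $\psi$ is a character modulo $W/g$. Each of them is the difference of the two functions
\[
\mathbf 1_{g\mid m}\psi(m/g)+\mathbf 1_{2\nmid m}\psi(m)\qquad\text{and}\qquad\mathbf 1_{2\nmid m}\psi(m),
\]
which are multiplicative and bounded by $1$. The other two conditions defining $F$ are multiplicative. Theorem \ref{thm:hughes} therefore gives
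\begin{equation}\label{eq:model}
\sum_{p\in\cS_b}\log p=\sum_{2\leq n\leq x}\Lambda_w(n)F(n-1)+o(Vx).
\end{equation}

Let $\cK$ be the set of square-free $k\leq x$ all of whose prime factors lie in $(x^\alpha,x^\beta]$. Then $\sum_{k\in\cK}1/\phi(k)\ll1$. Writing $n-1=jk$, the sum on the right of \eqref{eq:model} becomes $\sum_{k\in\cK}\mu(k)T(k)$, where
\[
T(k):=\sum_{\substack{j\leq(x-1)/k,\ \gcd(j,P)=1\\ jk+1\equiv b\ (\mathrm{mod}\ W)}}\Lambda_w(jk+1).
\]
Fix a small $\epsilon>0$. We may assume that $x^\alpha>w$.

Suppose first that $k\leq x^{1-\epsilon}$. Then $j$ runs through one class modulo $W$ in an interval of length $\gg x^\epsilon$. It must avoid two classes modulo each $\ell\mid P$, and one class modulo every other prime in $(z,w]$. Since $w=x^{o(1)}$, the fundamental lemma gives, uniformly in $k$,
\[
T(k)=(1+o(1))\frac x{kW}\prod_{\ell\leq z}\Big(1-\frac1\ell\Big)^{-1}\prod_{\ell\mid P}\frac{1-2/\ell}{1-1/\ell}=(1+o(1))\frac{Vx}k.
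\]
By Mertens' theorem, the sum of $\mu(k)/k$ over these $k$ tends to the expression \eqref{eq:sigma} with the constraint $t_1+\dots+t_j\leq1-\epsilon$. This limit is $\sigma+O(\epsilon)$.

Now suppose that $k>x^{1-\epsilon}$, so that $j\leq x^\epsilon$. Write $k=\ell k'$ with $\ell>x^\alpha$ and $k'\in\cK$. Given $j$ and $k'$ with $jk'\leq x^{1-\alpha}$, the upper bound sieve shows that there are
\[
\ll\frac{x}{\phi(jk')\log x\log w}
\]
primes $\ell\leq x/(jk')$ for which $jk'\ell+1$ has no prime factor up to $w$. Since $\Lambda_w\ll\log w$, we obtain
\[
\sum_{\substack{k\in\cK\\k>x^{1-\epsilon}}}T(k)\ll\frac x{\log x}\sum_{\substack{j\leq x^\epsilon\\\gcd(j,P)=1}}\frac1{\phi(j)}\ll\frac x{\log x}\prod_{\substack{\ell\leq x^\epsilon\\\ell\nmid P}}\Big(1+\frac1\ell\Big)\ll\epsilon Vx,
\]
with implied constants independent of $\epsilon$.

Letting $\epsilon\to0$ shows that \eqref{eq:model} equals $(\sigma+o(1))Vx$. The primes up to $x/(\log x)^2$ are negligible and the others have $\log p\sim\log x$, so the weight can be removed.
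\end{proof}

\begin{lemma}\label{lem:values}
The function $\sigma$ is continuous, and it satisfies
\begin{enumerate}
\item $\sigma(3/10,3/5)>1/2$;
\item $\sigma(\alpha,\beta)\geq-\log(1-\alpha)$ whenever $\alpha+\beta\leq1$;
\item $\sigma(1/6,2/3)>1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity is clear from \eqref{eq:sigma}. In (1), only $I_1,I_2,I_3$ occur, and $I_1=\log2$. The domain of $I_2$ is the square $[0.3,0.6]^2$ less a triangle of area $0.02$, and $t_1t_2\geq0.24$ on this triangle. Hence $I_2\geq(\log2)^2-1/12$. The domain of $I_3$ is a simplex of volume $1/6000$ on which $t_1t_2t_3\geq0.027$, so $I_3\leq1/162$. Therefore
\[
\sigma(3/10,3/5)\geq1-\log2+\frac{(\log2)^2}2-\frac1{24}-\frac1{972}>0.504.
\]

For the other parts, note that $\#\cK\ll x/\log x$. The number of $m\leq x$ without prime factors in $(x^\alpha,x^\beta]$ is thus $\sum_{k\in\cK}\mu(k)\lfloor x/k\rfloor=(\sigma(\alpha,\beta)+o(1))x$. If $\alpha+\beta\leq1$, these $m$ include all multiples of primes $\ell>x^{1-\alpha}$, and (2) follows from Mertens' theorem.

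For (3) we also count the integers $m=\ell j$ with $x^{2/3}<\ell\leq x^{5/6}$ and $j$ free of prime factors above $x^{1/6}$. Since $j<x^{1/3}$, each $\ell$ admits at least $(1-\log2-o(1))x/\ell$ values of $j$. Hence
\[
\sigma(1/6,2/3)\geq\log\tfrac65+(1-\log2)\log\tfrac54>0.2507.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:five}}
Take $B=5$. By Lemma \ref{lem:values}, we can choose $\alpha<3/10$ and $\beta>3/5$ with $\sigma>1/2$, and then $z$ with $\sigma\geq1/2+3/z$. All these choices are absolute. Let $P$ be the product of the prime factors of $h_a$ in $(z,\log x]$. The reciprocals of the remaining prime factors of $h_a$ have bounded sum, so
\[
U\asymp\frac{\phi(h_a)}{h_a}\,\frac x{\log x}.
\]
Every prime with primitive root $a$ satisfies $\gcd(p-1,h_a)=1$. Summing Lemma \ref{lem:sifted}(1) over all reduced classes gives $N_a(x)\ll U$.

For the lower bound we choose a good class $b$. If $\Delta_a\mid W$, we use Lemma \ref{lem:good} to arrange that $\chi_a=-1$ on $\cU_b$. Otherwise we take $b=-1$ and use parts (1) and (2) of Lemma \ref{lem:sifted}. In both cases, at most $(1/2+1/z+o(1))U$ primes of $\cU_b$ have $\chi_a(p)=1$.

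By Proposition \ref{prop:safe} and Lemma \ref{lem:sifted}(3), at least $(\sigma-1/z-o(1))U$ primes of $\cU_b$ do not divide $a$ and have no odd prime factor in $\ind_p(a)$. Among these, every prime with $\chi_a(p)=-1$ has $\ind_p(a)=1$. Thus
\[
N_a(x)\geq\Big(\sigma-\frac12-\frac2z-o(1)\Big)U\gg U,
\]
as required. \qed

\subsection{The proof of Theorem \ref{thm:two}}
Choose $\alpha,\beta$ as in \eqref{eq:ab}, and let $K$ be an integer with $K\sigma>1$. Take $z$ so large that
\begin{equation}\label{eq:z}
\sigma-\frac{2K+2}z>\frac1K.
\end{equation}
Let $P$ be the product of all primes in $(z,\log x]$, so that the sets $\cS_b$ do not depend on $a$.

Call a square class \emph{biased} if it contains $1$, a deficient integer, or a product of two deficient integers. We represent it by its fundamental discriminant $D$, with $D=1$ for the trivial class. Then $\log|D|\ll x^{1/B}$. If $a$ is deficient and $b$ is good, Lemma \ref{lem:sifted}(3) forces $\chi_a(p)=1$ for all but $(1/z+o(1))U$ primes $p\in\cS_b$. Hence, for biased $D$ and good $b$,
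\begin{equation}\label{eq:biased}
\#\Big\{p\in\cS_b:\qr Dp\neq1\Big\}\leq\Big(\frac2z+o(1)\Big)U.
\end{equation}

\begin{lemma}\label{lem:biased}
For large $x$ there are fewer than $K$ biased classes.
\end{lemma}

\begin{proof}
Suppose that $D_1,\dots,D_K$ are distinct and biased. For $i\neq j$, let $D_{ij}$ be the discriminant of $\Q(\sqrt{D_iD_j})$.

If $D_{ij}\mid W$, then Lemma \ref{lem:good} gives a good class $b$ on which $\qr{D_i}p$ and $\qr{D_j}p$ are never both $1$. Then \eqref{eq:biased} and Proposition \ref{prop:safe} give $\sigma\leq4/z+o(1)$, contrary to \eqref{eq:z}. So no $D_{ij}$ divides $W$.

Now take $b=-1$ and consider
\[
\Sigma:=\sum_{p\in\cU_b}\Big(\sum_{i=1}^K\qr{D_i}p\Big)^2.
\]
By \eqref{eq:biased} and Proposition \ref{prop:safe}, the inner sum equals $K$ for at least $(\sigma-2K/z-o(1))U$ primes. On the other hand, $\qr{D_i}p\qr{D_j}p=\qr{D_{ij}}p$ for all but $O(x^{1/B})$ primes. Expanding the square and applying Lemma \ref{lem:sifted}, we find that
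\[
K^2\Big(\sigma-\frac{2K}z-o(1)\Big)U\leq\Sigma\leq\Big(K+\frac{2K^2}z+o(1)\Big)U.
\]
This contradicts \eqref{eq:z}.
\end{proof}

For part (1), let $\alpha_0:=1/2-1/B$. Choose $\alpha<\alpha_0$ with $-\log(1-\alpha)>\alpha_0$, and take $\beta=1-\alpha$. Then \eqref{eq:ab} holds, and $\sigma>\alpha_0$ by Lemma \ref{lem:values}(2). We may therefore take $K=\lceil1/\alpha_0\rceil$. The trivial class is biased and contains no deficient integer. The number of classes containing one is thus at most
\[
K-2<\frac1{\alpha_0}-1=\frac{B+2}{B-2}.
\]

For part (2), Lemma \ref{lem:values} allows us to choose $\alpha<1/6$ and $\beta>2/3$ with $\sigma>1/4$, and to take $K=4$. Two deficient integers $a,a'$ in different square classes would give four distinct biased classes, those of $1$, $a$, $a'$ and $aa'$. This is impossible.

For part (3), use the parameters of part (1) and take $b=-1$. Since $\sigma>1/z$, Proposition \ref{prop:safe} and Lemma \ref{lem:sifted}(3) give a prime $p\in\cS_b$ such that $p\nmid a$ and $\ind_p(a)$ has no odd prime factor. The index of $-a$ has the same odd part. As $p\equiv3\pmod4$, one of $a$ and $-a$ is a quadratic non-residue, and that one has index $1$. \qed

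\subsection{The proof of Corollary \ref{cor:sqfree}}
Put $B:=2+\epsilon/2$ and $r:=(2+\epsilon)/B>1$. Let $y$ be large and let $x:=y^{2+\epsilon}$. If $y<\log|a|\leq y^r$ and $p_a>(\log|a|)^{2+\epsilon}$, then $a$ is deficient. Each square class contains only one square-free integer, so Theorem \ref{thm:two}(1) leaves $O_\epsilon(1)$ such $a$. Apart from $O_\epsilon(1)$ small values, the integers with $|a|\leq N$ are covered by $O_\epsilon(\log\log\log N)$ of these ranges. \qed

\section{Ternary Goldbach with large primitive roots}\label{s:ternary}

In Theorem \ref{thm:three} it is clear that (1) implies (2), so we assume (2). Let $0<\delta\leq1/100$ be a constant to be chosen at the end, and let $n$ be large in terms of $\delta$. In this section all implied constants are absolute, and in particular independent of $\delta$. The terms $o(1)$ may depend on $\delta$ only. Put
\[
y:=n^{1-\delta},\qquad I:=[n/3-y,\,n/3+y],\qquad z:=\delta\log n.
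\]

\subsection{Choosing the residue classes}
Start with $W=8\prod_{3\leq\ell\leq z}\ell$, and write $\Delta_i':=|\Delta_{a_i}|/\gcd(\Delta_{a_i},W)$. As long as some $i$ has $1<\Delta_i'\leq(\log n)^4$, replace $W$ by $W\Delta_i'$ and recompute. This stops after at most three steps. The final $W$ is $8$ times an odd square-free number, it is divisible by $840$ and by every prime up to $z$, and
\begin{equation}\label{eq:W}
W\leq n^{2\delta},\qquad\text{and for each $i$ either}\quad\Delta_i'=1\quad\text{or}\quad\Delta_i'>(\log n)^4.
\end{equation}

\begin{lemma}\label{lem:classes}
There are reduced classes $b_1,b_2,b_3$ modulo $W$, with sum congruent to $n$, such that for each $i$:
\begin{enumerate}
\item $b_i\equiv r_i\pmod{840}$;
\item $b_i\not\equiv1\pmod\ell$ for every $\ell\mid W$ with $\ell\geq11$;
\item $\chi_{a_i}(b_i)=-1$ if $\Delta_i'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
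We use an observation from the proof of \cite[Proposition 4.9]{FKS}. Let $\ell\geq11$. Let each of $X_1,X_2,X_3\subset(\Z/\ell\Z)^*$ be either the set of non-residues or the set of residues other than $1$. We claim that $X_1+X_2+X_3=\Z/\ell\Z$.

For $\ell\geq13$ this follows from the Cauchy--Davenport theorem, since $\#X_i\geq(\ell-3)/2$. For $\ell=11$ that theorem applies unless every $X_i$ is $\{3,4,5,9\}$. In this last case $X_1+X_2=\{1,2,3,6,7,8,9,10\}$, and the claim follows from $8+4>11$.

Hence, modulo each $\ell\mid W$ with $\ell\geq11$, we can choose $b_i\neq0,1$ with sum $n$ and with $\qr{b_i}\ell=\qr{r_i}\ell$ whenever $r_i\neq\ell$. Modulo $840$ we take $b_i=r_i$.

The character $\chi_{a_i}$ is the product of a character modulo $8$ and the Legendre symbols at the odd primes dividing $\Delta_{a_i}$. None of these primes is $r_i$. So if $\Delta_{a_i}\mid W$, then $\chi_{a_i}(b_i)=\chi_{a_i}(r_i)=-1$.
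\end{proof}

Let $k_i$ be the product of those $\ell\in\{3,5,7\}$ for which $b_i\equiv1\pmod\ell$. Then $k_i\mid r_i-1$. As $a_i$ is a primitive root modulo $r_i$, it follows that $\gcd(k_i,h_{a_i})=1$. Define
\[
\cP_i:=\{p\in I:p\equiv b_i\ (\mathrm{mod}\ W),\ p\nmid a_i,\ \gcd(\ind_p(a_i),2k_i)=1\}.
\]
By the choice of $b_i$, no prime factor of $W$ divides $\ind_p(a_i)$ for $p\in\cP_i$.

\subsection{The circle method}
Put $\kappa_i:=\phi(k_i)/k_i$ if $\Delta_i'=1$, and $\kappa_i:=\phi(k_i)/(2k_i)$ otherwise. Thus $8/35\leq\kappa_i\leq1$. We compare the sums
\[
f_i(\theta):=\sum_{p\in\cP_i}(\log p)\e(\theta p),\qquad
g_i(\theta):=\frac{\kappa_iW}{\phi(W)}\sum_{\substack{j\in I\\j\equiv b_i\ (\mathrm{mod}\ W)}}\e(\theta j).
\]

\begin{lemma}\label{lem:fourier}
For all real $\theta$ we have $f_i(\theta)-g_i(\theta)\ll y/(z\phi(W))$.
\end{lemma}

\begin{proof}
We drop the index $i$. By Dirichlet's theorem, $\theta=c/q+\lambda$ with $\gcd(c,q)=1$, $q\leq n^{2/3}$ and $|\lambda|\leq q^{-1}n^{-2/3}$. Let $m$ be the least common multiple of $q$ and $W$. No prime in $I$ divides $m$.

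Apply Lemma \ref{lem:twist} with $u(r)=\mathbf 1_{r\equiv b\,(W)}\e(cr/q)$, and sum over $d\mid2k$ with weight $\mu(d)$. This shows that the part of $f(c/q)$ coming from any subinterval of $I$ of length $t$ is $\gamma_ft+O(E)$, where
\[
E:=\sqrt{qWn}\;n^\delta\log n
\]
and $\gamma_f$ is the corresponding mean value over all primes. By periodicity, the same holds for $g(c/q)$ with its own mean value $\gamma_g$. Partial summation gives
\[
f(\theta)-g(\theta)\ll|\gamma_f-\gamma_g|\,y+(1+|\lambda|y)E.
\]
The last term is $O(n^{5/6+2\delta}\log n)$, which is acceptable because $y/W\geq n^{1-3\delta}$. It remains to prove that $\gamma_f-\gamma_g\ll1/(z\phi(W))$.

We compute $\gamma_f$ by Chebotarev's theorem. By \S\ref{s:kummer}, adjoining $a^{1/\ell}$ to $\Q(\zeta_m)$ gives an extension of degree $\ell$ for each $\ell\mid k$. Adjoining $\sqrt a$ gives one of degree $2$, unless $\Delta_a\mid m$. These degrees are coprime, so the splitting conditions are independent. Let $r\equiv b\pmod W$ be a reduced class modulo $m$. The primes in this class with $\gcd(\ind_p(a),2k)=1$ then have density
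\[
\frac{\kappa}{\phi(m)}\big(1-\eta\chi_a(r)\big),
\]
where $\eta=1$ if $\Delta'>1$ and $\Delta_a\mid m$, and $\eta=0$ otherwise. For $\Delta'=1$ we have used Lemma \ref{lem:classes}(3).

Write $m=m_1m_2$, where $m_2$ is the largest divisor of $m$ coprime to $W$. Then $q=q_1m_2$ with $q_1\mid m_1$, and $c/q\equiv c_1/q_1+c_2/m_2\pmod1$ with $\gcd(c_2,m_2)=1$. On the class $b$ modulo $W$ we have $\chi_a(r)=\pm\qr r{\Delta'}$ with a fixed sign. Put
\[
A:=\frac{\kappa}{\phi(m_1)}\sum_{\substack{r\ (\mathrm{mod}\ m_1)\\r\equiv b\ (\mathrm{mod}\ W)}}\e(c_1r/q_1).
\]
Since $\phi(m_1)=m_1\phi(W)/W$, we have $|A|\leq1/\phi(W)$. The Chinese remainder theorem gives
\[
\gamma_g=A\,\mathbf 1_{m_2=1},\qquad
\gamma_f=\frac A{\phi(m_2)}\sum_{r\in(\Z/m_2\Z)^*}\Big(1\mp\eta\qr r{\Delta'}\Big)\e(c_2r/m_2).
\]
If $m_2=1$, then $\eta=0$ and $\gamma_f=\gamma_g$. If $m_2>1$, the bounds for Ramanujan and Gauss sums give
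\[
|\gamma_f-\gamma_g|\leq\frac{1+\eta\sqrt{\Delta'}}{\phi(W)\phi(m_2)}.
\]
Here $\phi(m_2)\geq z-1$, as $m_2$ has a prime factor exceeding $z$. If $\eta=1$, then $\Delta'\mid m_2$, and so $\sqrt{\Delta'}/\phi(m_2)\ll(\Delta')^{-1/4}\leq1/z$ by \eqref{eq:W}. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:count}
We have
\[
R:=\sum_{\substack{p_1+p_2+p_3=n\\ p_i\in\cP_i}}\ \prod_{i=1}^3\log p_i\gg\frac{Wy^2}{\phi(W)^3}.
\]
\end{proposition}

\begin{proof}
By Parseval's identity and the Brun--Titchmarsh inequality, $\int_0^1|f_i|^2\ll y\log n/\phi(W)$. The same bound holds for $g_i$, as $W/\phi(W)\ll\log n$. In $R=\int_0^1f_1f_2f_3\,\e(-n\theta)\,d\theta$ we replace the $f_i$ by the $g_i$ one at a time. Lemma \ref{lem:fourier} and Cauchy's inequality give
\[
R=\int_0^1g_1(\theta)g_2(\theta)g_3(\theta)\e(-n\theta)\,d\theta+O\Big(\frac{y^2}{\delta\,\phi(W)^2}\Big).
\]
There are $\gg(y/W)^2$ pairs $j_1,j_2$ with $j_i\equiv b_i\pmod W$ and $|j_i-n/3|\leq y/2$. For each of them, $n-j_1-j_2$ lies in $I$ and in the class $b_3$. The integral is therefore $\gg Wy^2/\phi(W)^3$. It dominates the error term, because $W/\phi(W)\gg\log z\to\infty$.
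\end{proof}

\subsection{The proof of Theorem \ref{thm:three}}
We first show that $a_i$ is a primitive root for most primes in $\cP_i$. Let $Y:=y/(\phi(W)\log n)$, and note that $Y\geq n^{1-3\delta}/\log n$.

\begin{lemma}\label{lem:bad}
The number of $p\in\cP_i$ with $\ind_p(a_i)>1$ is $O(\delta Y)$.
\end{lemma}

\begin{proof}
For such $p$, the index has a prime factor $\ell\nmid W$. In particular $\ell>z$. We consider three ranges.

For $\ell\leq n^{1/2-5\delta}$ we apply Lemma \ref{lem:cheb}(3) at both ends of $I$. The number of $p$ arising is
\[
\ll Y\sum_{\ell>z}\frac1{n_{a_i}(\ell)}+n^{1-4\delta}.
\]
Since $h_{a_i}\ll n^\delta$, the integer $h_{a_i}$ has $O(z/\log z)$ prime factors exceeding $z$. The sum over $\ell$ is thus $O(1/\log z)$, and this range contributes $o(Y)$.

For $n^{1/2-5\delta}<\ell\leq n^{1/2+3\delta}$ we use only that $p$ lies in one class modulo $W\ell$. As $y/(W\ell)\geq n^{2/5}$, the Brun--Titchmarsh inequality allows $O(Y/\ell)$ primes. By Mertens' theorem, the total is $O(\delta Y)$.

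For $\ell>n^{1/2+3\delta}$, the order of $a_i$ modulo $p$ is less than $n^{1/2-3\delta}$. By Lemma \ref{lem:order}, there are $O(n^{1-5\delta})=o(Y)$ such primes.
\end{proof}

Fix one of the three primes in the sum $R$, say $p_1$. By the upper bound sieve, the number of pairs $(p_2,p_3)\in\cP_2\times\cP_3$ with sum $n-p_1$ is
\[
\ll\frac{Wy}{\phi(W)^2(\log n)^2}\prod_{\substack{\ell\mid n-p_1\\\ell\nmid W}}\Big(1+\frac1\ell\Big).
\]
The product has at most $\log n/\log z$ factors, each at most $1+1/z$, so it is $1+o(1)$. By Lemma \ref{lem:bad}, the triples in which some $a_i$ fails to be a primitive root modulo $p_i$ contribute
\[
\ll\delta Y(\log n)^3\frac{Wy}{\phi(W)^2(\log n)^2}=\delta\,\frac{Wy^2}{\phi(W)^3}
\]
to $R$. The implied constants here and in Proposition \ref{prop:count} do not depend on $\delta$. For a sufficiently small absolute $\delta$, these triples therefore contribute at most $R/2$. Any remaining triple is a representation as in (1). \qed

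\end{document}
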